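\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\pp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}
\newcommand{\rr}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal dependence on the order for Gaussian chaoses]{Optimal dependence on the order in moment estimates for Gaussian chaoses in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the constants in two-sided moment estimates for Banach space valued Gaussian chaoses depend on the order $d$. If $M_p$ is the largest of the weighted partition norms of Adamczak, Lata{\l}a and Meller, then the $L_p$ norm of the chaos lies between $e^{-d/2}M_p$ and $(Cd/\log(ed))^{d/2}M_p$. Already for real chaoses the first constant is the best possible and the second is optimal up to the value of $C$. With the sum of the norms in place of their maximum, the upper bound holds with constant $2^d$. As a corollary we obtain moment and tail bounds for arbitrary Gaussian polynomials with constants independent of the degree.
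\end{abstract}

\maketitle

\section{Introduction}

Moment estimates for polynomials in Gaussian variables are a basic tool of stochastic analysis and high-dimensional probability (see \cite{Ja,NP}). Often the degree is not fixed, because it grows with the dimension or because a whole chaos expansion has to be summed. An inequality is then useful only if one knows how its constants depend on the degree. In this article we find this dependence for the estimates expressed in terms of partition norms.

Let $(F,\|\cdot\|)$ be a real Banach space. We consider decoupled chaoses
\begin{equation}\label{eq:S}
S=\sum_{i_1,\ldots,i_d\le n}a_{i_1,\ldots,i_d}\,g^1_{i_1}\cdots g^d_{i_d},
\end{equation}
where $a_{i_1,\ldots,i_d}\in F$ and the $g^j_i$ are independent $\mathcal N(0,1)$ variables. We write $\|S\|_p=(\E\|S\|^p)^{1/p}$.

For $F=\R$, Lata{\l}a \cite{La} showed that $\|S\|_p$ is comparable to a sum of deterministic norms of the matrix $A=(a_{i_1,\ldots,i_d})$, indexed by the partitions of $\{1,\ldots,d\}$. Other proofs were given by Lehec \cite{Le} and Aden-Ali \cite{AA}. Adamczak and Wolff \cite{AW} extended the result to all polynomials of bounded degree, and Meller \cite{Me} to chaoses in variables with regular moment growth.

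For general $F$, Adamczak, Lata{\l}a and Meller \cite{ALM} introduced norms $\tn{A}_\pp$, indexed by the partitions $\pp$ of subsets of $\{1,\ldots,d\}$. They proved the lower bound in
\begin{equation}\label{eq:known}
\frac1{C(d)}\sum_\pp p^{|\pp|/2}\tn{A}_\pp\le\|S\|_p\le C(d)\sum_\pp p^{|\pp|/2}\tn{A}_\pp ,
\end{equation}
as well as an upper bound with additional terms, and conjectured that these terms can be dropped. The conjecture was confirmed for $d=2$ by Bednorz, Martynek and Meller \cite{BMM} and for all $d$ by Zhao \cite{Z1}. In a second proof \cite{Z2}, which also covers many non-Gaussian variables, Zhao reduces the problem to real chaoses at the cost of a factor $12^{d/2}$ and then applies Lata{\l}a's theorem. The constant $C(d)$ in \eqref{eq:known} is left unspecified in these works. As far as we know, the optimal dependence on $d$ has not been determined even for $F=\R$.

We show that the upper bound in \eqref{eq:known} holds with $C(d)=2^d$. For a two-sided estimate it is natural to use the largest term of the sum, since each term separately is at most $e^{d/2}\|S\|_p$. Our main result is that the best constant in the upper bound by the largest term is of order $(d/\log d)^{d/2}$, up to a factor exponential in $d$. This is the square root of the number of terms. It is smaller than $\sqrt{d!}$ by a superexponential factor, so the bounds for different orders can be added up. In this way the inequality of Adamczak and Wolff for Gaussian polynomials, and its vector valued version, turn out to hold with universal constants.

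The proofs use neither chaining nor induction on $d$, and do not rely on \eqref{eq:known}. We integrate by parts against a suitable weight, as is common in Malliavin calculus \cite{NP}, and the partitions come from the chain rule. The splitting of a Gaussian vector in Lemma~\ref{lem:ibp} is of the same kind as the Gaussian bridge of \cite[Theorem 3.4]{Z2}. Gaussian smoothing was used to produce partition norms in \cite{AA}. The main new ingredient is the weight constructed in Section~\ref{sec:l2} from iterated $L_q$ norms with rapidly decreasing exponents. Its recursive definition resembles that of the Parisi functional \cite{Gu}.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:tools} contains the integration by parts inequality and a bound on derivatives. In Section~\ref{sec:l2} we prove the key estimate, Theorem~\ref{thm:l2}. The remaining proofs, including the examples showing optimality, are in Section~\ref{sec:proofs}. A few standard facts are collected in the Appendix.

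\section{Notation and main results}\label{sec:results}

We put $[d]=\{1,\ldots,d\}$ and $J^c=[d]\setminus J$. The letter $C$ denotes universal constants, whose values may change from line to line. They never depend on $d$. We use $|\cdot|$ both for the cardinality of a set and for the Euclidean norm of a real array. By $\pp(J)$ we denote the family of partitions of $J$ into nonempty sets, with $\pp(\emptyset)=\{\emptyset\}$, and we set
\[
\Pi_d=\bigcup_{J\subset[d]}\pp(J).
\]

For $y=(y^1,\ldots,y^d)\in(\R^n)^d$, $J\subset[d]$ and a real array $x$ indexed by $i_J=(i_j)_{j\in J}$ let
\[
A(y)=\sum_{i_1,\ldots,i_d}a_{i_1,\ldots,i_d}\prod_{j\in[d]}y^j_{i_j},\qquad
A(x,y_{J^c})=\sum_{i_1,\ldots,i_d}a_{i_1,\ldots,i_d}\,x_{i_J}\prod_{j\in J^c}y^j_{i_j}.
\]
By $G=(G^1,\ldots,G^d)$ we denote a standard Gaussian vector in $(\R^n)^d$, so that $S=A(G)$. The vectors $G',G_0,G_1,\ldots$ are its independent copies. Following \cite{ALM}, for $\pp\in\pp(J)$ we define
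\[
\tn{A}_\pp=\sup\Big\{\E\Big\|A\Big(\bigotimes_{I\in\pp}x_I,G_{J^c}\Big)\Big\|\colon\ |x_I|\le1\text{ for }I\in\pp\Big\},
\]
where $x_I$ is indexed by $i_I$. In particular $\tn{A}_\emptyset=\E\|S\|$. Finally, let
\[
M_p(A)=\max_{\pp\in\Pi_d}p^{|\pp|/2}\tn{A}_\pp .
\]
If $F=\R$ and $J\ne[d]$, then bounding the first moment by the second one gives
\begin{equation}\label{eq:real}
\tn{A}_\pp\le\tn{A}_{\pp\cup\{J^c\}}\qquad\text{for }\pp\in\pp(J).
\end{equation}
So for real chaoses the maximum may be restricted to $\pp([d])$, that is, to Lata{\l}a's norms.

Our main result reads as follows.

\begin{thm}\label{thm:main}
For every Banach space $F$, every $F$-valued matrix $A$ of order $d\ge1$ and every $p\ge1$,
\begin{equation}\label{eq:main}
e^{-d/2}M_p(A)\le\|S\|_p\le\Big(\frac{Cd}{\log(ed)}\Big)^{d/2}M_p(A).
\end{equation}
Both bounds are optimal for $F=\R$. The constant $e^{-d/2}$ cannot be increased, and for every $d$ there are a nonzero real matrix $A$ of order $d$ and $p\ge1$ such that
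\begin{equation}\label{eq:opt}
\|S\|_p\ge\Big(\frac{d}{C\log(ed)}\Big)^{d/2}M_p(A).
\end{equation}
\end{thm}

The next theorem is the inequality of \cite[Conjecture 2.2]{ALM} with an explicit constant.

\begin{thm}\label{thm:sum}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:sum}
\|S\|_p\le2^d\sum_{\pp\in\Pi_d}p^{|\pp|/2}\tn{A}_\pp .
\end{equation}
If $F=\R$, then also
\begin{equation}\label{eq:sumreal}
\|S\|_p\le\sum_{\pp\in\pp([d])}(4p)^{|\pp|/2}\tn{A}_\pp .
\end{equation}
\end{thm}

The cardinality of $\Pi_d$ is a Bell number, and $|\Pi_d|^{1/d}$ is of order $d/\log(ed)$. Hence \eqref{eq:sum} gives the upper bound in \eqref{eq:main} only with the exponent $d$ in place of $d/2$. To gain the square root we show that the terms add up in the $\ell_2$ sense.

\begin{thm}\label{thm:l2}
For $\kappa\ge1$ let $w_\kappa(k)=e^{2\kappa}\big(\log(e+k/\kappa)\big)^{4k}$. Under the assumptions of Theorem~\ref{thm:main},
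\begin{equation}\label{eq:l2}
\|S\|_p\le C^d\Big(\sum_{\pp\in\Pi_d}p^{|\pp|}\tn{A}_\pp^2\prod_{I\in\pp}w_\kappa(|I|)\Big)^{1/2},
\end{equation}
where $C$ does not depend on $\kappa$.
\end{thm}

For $\kappa=1$ this bounds $\|S\|_p$ by $(C\log^2(ed))^d$ times the $\ell_2$ norm of the terms. No such bound holds for the $\ell_s$ norm with $s>2$ (Remark~\ref{rem:ls}). For $\kappa$ of order $\log d$ the weights cost nothing in Theorem~\ref{thm:main}. We have not been able to remove them altogether.

\begin{con}
Inequality \eqref{eq:l2} holds with $w_\kappa$ replaced by $1$.
\end{con}

\subsection{Polynomials of arbitrary degree}

Theorem~\ref{thm:main} yields the following inequalities, in which the degree does not appear.

\begin{cor}\label{cor:poly}
Let $X$ be a standard Gaussian vector in $\R^n$, let $f\colon\R^n\to F$ be a nonconstant polynomial of any degree, and put $A_d=\E\nabla^df(X)$. Then for $p\ge1$,
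\begin{equation}\label{eq:poly}
\|f(X)-\E f(X)\|_p\le\sum_{d\ge1}\Big(\frac{C}{\log(ed)}\Big)^{d/2}M_p(A_d)\le C'\max_{d\ge1}M_p(A_d),
\end{equation}
with universal constants $C,C'$. Moreover, for $t\ge\max_{d\ge1}\tn{A_d}_\emptyset$,
\begin{equation}\label{eq:tail}
\Pro\big(\|f(X)-\E f(X)\|\ge Ct\big)\le e\cdot\exp\Big(-\min_{d\ge1}\ \min_{\emptyset\ne\pp\in\Pi_d}\Big(\frac t{\tn{A_d}_\pp}\Big)^{2/|\pp|}\Big).
\end{equation}
If $F=\R$, then \eqref{eq:tail} holds for all $t>0$.
\end{cor}

Bounds of this type with constants depending on the degree were proved in \cite{AW} for $F=\R$, in \cite{ALM} for spaces with the Gaussian property $(\alpha+)$, and in \cite[Corollary 1.3]{Z1} for all Banach spaces.

\section{Integration by parts and estimates of derivatives}\label{sec:tools}

From now on we assume, as we may, that $F$ is finite dimensional and $A\ne0$. Let $\gamma_q=\|g\|_q$ for a standard Gaussian variable $g$. By Lemma~\ref{lem:gamma}, $\gamma_q\ge\sqrt{q/e}$.

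For a smooth function $\psi$ on $(\R^n)^d$ and $I\subset[d]$ let $\nabla_I\psi$ be the array of the mixed derivatives $\big(\prod_{j\in I}\partial/\partial y^j_{i_j}\big)\psi$, indexed by $i_I$. For a smooth $u\colon\R\to\R$ the chain rule gives
\begin{equation}\label{eq:chain}
\nabla_J(u\circ\psi)=\sum_{\pp\in\pp(J)}u^{(|\pp|)}(\psi)\bigotimes_{I\in\pp}\nabla_I\psi .
\end{equation}
We begin with the real case, which shows the mechanism in its simplest form.

\begin{proof}[Proof of \eqref{eq:sumreal}]
Let $q$ be the even integer with $p\le q<p+2$. For $j\in I$, the quantity $|\nabla_IS|^2$ is the average of $|\nabla_{\{j\}}S|^2$ over the vectors $G^k$, $k\in I\setminus\{j\}$. Hence
\[
\big\||\nabla_IS|\big\|_q\le\big\||\nabla_{\{j\}}S|\big\|_q=\|S\|_q/\gamma_q .
\]
We integrate by parts once in each $G^j$ and apply \eqref{eq:chain} and H\"older's inequality:
\begin{align*}
\E S^q=\big\langle A,\E\nabla_{[d]}S^{q-1}\big\rangle
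&\le\sum_{\pp\in\pp([d]),\,|\pp|<q}(q-1)^{|\pp|}\tn{A}_\pp\,\E|S|^{q-1-|\pp|}\prod_{I\in\pp}|\nabla_IS|\\
&\le\|S\|_q^{q-1}\sum_{\pp\in\pp([d])}\Big(\frac{q-1}{\gamma_q}\Big)^{|\pp|}\tn{A}_\pp .
\end{align*}
It remains to note that $(q-1)^2/\gamma_q^2\le e(p+1)^2/(p+2)\le4p$.
\end{proof}

In a Banach space we must avoid differentiating the norming functional. This is the role of the next lemma. Given $\sigma_0,\ldots,\sigma_L>0$, put
\begin{equation}\label{eq:Y}
Y_\ell=\sum_{i\le\ell}\sigma_iG_i,\qquad s_\ell=\sum_{i\le\ell}\sigma_i^2,\qquad Y=(Y_0,\ldots,Y_L).
\end{equation}
For a function $W$ of $y_0,\ldots,y_L\in(\R^n)^d$, let $D_JW(y_0,\ldots,y_L)$ be the value at $h=0$ of $\nabla_J$ applied to $h\mapsto W(y_0+s_0h,\ldots,y_L+s_Lh)$.

\begin{lem}\label{lem:ibp}
Let $W$ be smooth and assume that $W$ and its derivatives grow at most exponentially. Then
\[
\E\, W(Y)\|A(Y_L+G')\|\le\sum_{J\subset[d]}(1+s_L)^{d-|J|}\,\E\big\|A\big(D_JW(Y),G'_{J^c}\big)\big\| .
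\]
\end{lem}

\begin{proof}
Let $U=Y_L+G'$ and $V=Y_L-s_LG'$. Then $U=V+(1+s_L)G'$. The vectors $U$ and $V$ are uncorrelated, and the covariance between $V$ and $Y_\ell$ is $s_\ell\,\mathrm{Id}$. Choose a Borel map $u\mapsto\phi_u$ into the unit ball of $F^*$ with $\phi_u(A(u))=\|A(u)\|$. By multilinearity,
\[
\|A(U)\|=\sum_{J\subset[d]}(1+s_L)^{d-|J|}\phi_U\Big(A\Big(\bigotimes_{j\in J}V^j,G'_{J^c}\Big)\Big).
\]
Fix $J$. Let $\tau$ be the variance of the coordinates of $V$ and for $j\in J$ write $Y^j_\ell=(s_\ell/\tau)V^j+R^j_\ell$. The vector $(V^j)_{j\in J}$ is uncorrelated with, hence independent of,
\[
U,\qquad G'_{J^c},\qquad(R^j_\ell)_{j\in J,\,\ell\le L},\qquad(Y^j_\ell)_{j\notin J,\,\ell\le L}.
\]
Conditionally on these variables we integrate by parts once in each $V^j$, $j\in J$, and get
\[
\E\,W(Y)\,\phi_U\Big(A\Big(\bigotimes_{j\in J}V^j,G'_{J^c}\Big)\Big)=\E\,\phi_U\big(A(D_JW(Y),G'_{J^c})\big).
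\]
Since $\|\phi_U\|\le1$, the assertion follows.
\end{proof}

Let $P_\eps\varphi(y)=\E\varphi(y+\sqrt\eps G)$. Differentiating the Gaussian density gives
\begin{equation}\label{eq:der}
\nabla_IP_\eps\varphi(y)=\eps^{-|I|/2}\,\E\,\varphi(y+\sqrt\eps G)\bigotimes_{j\in I}G^j .
\end{equation}
We call a map on $(\R^n)^d$ \emph{multi-affine} if it is affine in each of its $d$ vector arguments. Such a map $h$ satisfies $\E h(y+\sigma G)=h(y)$, so by Jensen's inequality
\begin{equation}\label{eq:jensen}
\|h(y)\|\le\E\|h(y+\sigma G)\| .
\end{equation}

\begin{lem}\label{lem:smooth}
Let $h$ be a nonzero multi-affine map with values in a normed space, let $q\ge1$ and $\sigma,\eps>0$, and put $\Phi(y)=\|h(y+\sigma G)\|_q$. Then $\varphi=\log\Phi$ is Lipschitz and at every point
\[
|P_\eps\varphi-\varphi|\le\frac{d\eps}{\sigma^2},\qquad
\sum_{\emptyset\ne I\subset[d]}\eps^{|I|}|\nabla_IP_\eps\varphi|^2\le\frac{ed\eps}{\sigma^2q}.
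\]
\end{lem}

\begin{proof}
Since $h$ is a nonzero polynomial, $\Phi>0$. Fix $y$ and $j$ and write $h(y+\sigma G)=a+\sigma BG^j$, where the vector $a$ and the linear map $B$ are independent of $G^j$. If we add $u\in\R^n$ to $y^j$, then $\Phi$ increases by at most $\|Bu\|_q$. By Lemma~\ref{lem:lin}, applied conditionally on $(a,B)$,
\[
\|Bu\|_q\le\frac{|u|}{\gamma_q}\|BG^j\|_q\le\frac{|u|}{\sigma\gamma_q}\Phi(y).
\]
Thus $\varphi$ is $(\sigma\gamma_q)^{-1}$-Lipschitz in each of its $d$ arguments. It is therefore $\Lambda$-Lipschitz with $\Lambda=\sqrt d/(\sigma\gamma_q)$.

The monomials $\prod_{j\in I}g^j_{i_j}$, taken over all $I$ and $i_I$, are orthonormal. By \eqref{eq:der}, Bessel's inequality and Lemma~\ref{lem:conc},
\[
\sum_{I\ne\emptyset}\eps^{|I|}|\nabla_IP_\eps\varphi(y)|^2\le\Var\varphi(y+\sqrt\eps G)\le\eps\Lambda^2\le\frac{ed\eps}{\sigma^2q}.
\]

The function $\Phi$ is the norm of the multi-affine $L_q$-valued map $y\mapsto h(y+\sigma G)$, so $\Phi\le P_\eps\Phi$ by \eqref{eq:jensen}. On the other hand, let $\lambda=(1+\eps/\sigma^2)^{1/2}$. H\"older's inequality and Lemma~\ref{lem:lin}, applied to each $G^j$ in turn, give
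\[
P_\eps\Phi(y)\le\|h(y+\lambda\sigma G)\|_q\le\lambda^d\Phi(y).
\]
By Lemma~\ref{lem:conc} and Jensen's inequality,
\[
\varphi-\frac{\eps\Lambda^2}2\le\log P_\eps\Phi-\frac{\eps\Lambda^2}2\le P_\eps\varphi\le\log P_\eps\Phi\le\varphi+\frac{d\eps}{2\sigma^2}.
\]
As $2\gamma_q^2\ge4/\pi>1$, we have $\Lambda^2/2\le d/\sigma^2$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:l2}}\label{sec:l2}

We need a weight $W$ under which $\|A\|$ is of the size of $\|S\|_p$, and for which the derivatives $\nabla_I\log W$ are small in the $\ell_2$ sense over all $I$. Lemma~\ref{lem:smooth} provides such a bound for $W=\exp(q'P_\eps\varphi)$, as long as the exponent $q'$ is not much larger than the exponent $q$ hidden in $\varphi$. We will therefore descend from $p$ to $1$ in several steps.

Fix $p,\kappa\ge1$, put $\theta=3/2$ and for $\ell\ge0$ let
\[
\sigma_\ell=\frac1{\ell+2},\qquad\eps_\ell=\sigma_{\ell+1}^4,\qquad q_\ell=\max\big\{1,\ p\exp(2\kappa-2\kappa\theta^\ell)\big\}.
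\]
Let $L\ge0$ be the smallest integer with $q_{L+1}=1$. We use the notation \eqref{eq:Y} and put $Y_{-1}=0$. Note that $s_L\le1$, $q_0=p$ and
\begin{equation}\label{eq:q}
q_\ell^2/q_{\ell+1}\le p\exp(2\kappa-\kappa\theta^\ell)\qquad\text{for }0\le\ell\le L.
\end{equation}
Define functions on $(\R^n)^d$ by
\[
\Phi_{L+1}(y)=\|A(y)\|,\qquad\Phi_{\ell-1}(y)=\|\Phi_\ell(y+\sigma_\ell G)\|_{q_\ell},\quad\ell=L+1,\ldots,0.
\]
Each $\Phi_\ell$ is the norm of a nonzero multi-affine map with values in an iterated $L_q$ space, and $\Phi_\ell(y)\ge\|A(y)\|$ by \eqref{eq:jensen}. In particular
\begin{equation}\label{eq:start}
\Phi_{-1}(0)\ge\|A(\sigma_0G)\|_p=2^{-d}\|S\|_p .
\end{equation}
For $0\le\ell\le L$ let $\varphi_\ell=P_{\eps_\ell}\log\Phi_\ell$. Lemma~\ref{lem:smooth} with $\sigma=\sigma_{\ell+1}$ and $q=q_{\ell+1}$ gives
\begin{equation}\label{eq:phi}
|\varphi_\ell-\log\Phi_\ell|\le d\sigma_{\ell+1}^2,\qquad\sum_{I\ne\emptyset}\eps_\ell^{|I|}|\nabla_I\varphi_\ell|^2\le\frac{ed}{q_{\ell+1}} .
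\end{equation}
Let $r_\ell=q_\ell-q_{\ell+1}$ for $\ell<L$ and $r_L=q_L$, so that $\sum_{i=\ell}^Lr_i=q_\ell$. Our weight is
\[
W(y_0,\ldots,y_L)=\exp\Big(\sum_{\ell=0}^Lr_\ell\varphi_\ell(y_\ell)\Big).
\]
It satisfies the assumptions of Lemma~\ref{lem:ibp}, because all derivatives of $\varphi_\ell$ of positive order are bounded. We write $\E_W\xi=\E[W(Y)\xi]/\E W(Y)$.

\begin{lem}\label{lem:tilt}
We have $\|S\|_p\le(2e)^d\,\E_W\|A(Y_L+G')\|$.
\end{lem}

\begin{proof}
Let $\mathcal F_\ell$ be generated by $G_0,\ldots,G_\ell$, with $\mathcal F_{-1}$ trivial. For $0\le\ell\le L$ put
\[
W_\ell=\exp\Big(\sum_{i=\ell}^Lr_i\varphi_i(Y_i)\Big),\qquad Z_\ell=\prod_{i=\ell}^L\Phi_i(Y_i)^{r_i},\qquad b_\ell=\exp(q_\ell d\sigma_{\ell+1}^2).
\]
By \eqref{eq:phi} and the monotonicity of $(\sigma_i)$ we have $b_\ell^{-1}Z_\ell\le W_\ell\le b_\ell Z_\ell$. The definition of the functions $\Phi_\ell$ and a downward induction on $\ell$ give
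\[
\E(Z_\ell\mid\mathcal F_\ell)=\Phi_\ell(Y_\ell)^{q_\ell},\qquad\E(Z_\ell\mid\mathcal F_{\ell-1})=\Phi_{\ell-1}(Y_{\ell-1})^{q_\ell}.
\]
Therefore the variable $\xi_\ell=\big(\Phi_{\ell-1}(Y_{\ell-1})/\Phi_\ell(Y_\ell)\big)^{q_\ell}$ satisfies
\[
\E(W_\ell\xi_\ell\mid\mathcal F_{\ell-1})\le b_\ell\Phi_{\ell-1}(Y_{\ell-1})^{q_\ell}\le b_\ell^2\,\E(W_\ell\mid\mathcal F_{\ell-1}).
\]
The ratio $W(Y)/W_\ell$ is $\mathcal F_{\ell-1}$-measurable, so $\E_W\xi_\ell\le b_\ell^2$. By Jensen's inequality,
\[
\E_W\log\Phi_{\ell-1}(Y_{\ell-1})\le\E_W\log\Phi_\ell(Y_\ell)+2d\sigma_{\ell+1}^2 .
\]
We sum over $\ell$, use $\sum_{\ell\ge0}\sigma_{\ell+1}^2\le1/2$ and apply Jensen's inequality once more. This gives
\[
\Phi_{-1}(0)\le e^d\,\E_W\Phi_L(Y_L).
\]
Finally, $\Phi_L(y)=\E\|A(y+\sigma_{L+1}G')\|\le\E\|A(y+G')\|$ by \eqref{eq:jensen}, and the lemma follows from \eqref{eq:start}.
\end{proof}

By \eqref{eq:chain},
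\begin{equation}\label{eq:DW}
D_JW=W\sum_{\pp\in\pp(J)}\bigotimes_{I\in\pp}x_I,\qquad\text{where }x_I=\sum_{\ell=0}^Lr_\ell s_\ell^{|I|}\nabla_I\varphi_\ell(y_\ell).
\end{equation}

\begin{lem}\label{lem:budget}
Let $v(k)=(24e)^{4k}w_\kappa(k)$. Then for all $y_0,\ldots,y_L$,
\[
\sum_{\emptyset\ne I\subset[d]}\frac{|x_I|^2}{v(|I|)}\le Cpd .
\]
\end{lem}

\begin{proof}
For $t=\theta^\ell$ and $a=k/\kappa$ we have
\[
\ell+3\le3\log(et)\le3\Big(\log(e+a)+\frac{et}a\Big)\le24e\log(e+a)\exp\Big(\frac t{8a}\Big).
\]
Raising this to the power $4k$ we get
\[
\frac1{v(k)}\le\eps_\ell^k\exp\Big(\frac{\kappa\theta^\ell}2-2\kappa\Big).
\]
Since $r_\ell\le q_\ell$ and $s_\ell\le1$, inequalities \eqref{eq:phi} and \eqref{eq:q} yield
\[
\sum_{I\ne\emptyset}\frac{|r_\ell s_\ell^{|I|}\nabla_I\varphi_\ell|^2}{v(|I|)}\le\exp\Big(\frac{\kappa\theta^\ell}2-2\kappa\Big)\frac{ed\,q_\ell^2}{q_{\ell+1}}\le epd\exp\Big(-\frac{\theta^\ell}2\Big).
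\]
We conclude by the triangle inequality in $\ell_2$, as $\sum_\ell\exp(-\theta^\ell/4)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l2}]
The arrays $x_I=x_I(Y)$ are independent of $G'$. Hence Lemmas~\ref{lem:tilt} and~\ref{lem:ibp}, together with \eqref{eq:DW}, give
\[
\|S\|_p\le(4e)^d\,\E_W\sum_{\pp\in\Pi_d}\tn{A}_\pp\prod_{I\in\pp}|x_I| .
\]
By the Cauchy--Schwarz inequality the last sum is at most
\[
\Big(\sum_{\pp\in\Pi_d}p^{|\pp|}\tn{A}_\pp^2\prod_{I\in\pp}v(|I|)\Big)^{1/2}\Big(\sum_{\pp\in\Pi_d}\prod_{I\in\pp}\frac{|x_I|^2}{p\,v(|I|)}\Big)^{1/2}.
\]
For any nonnegative numbers $c_I$ we have
\begin{equation}\label{eq:exp}
\sum_{\pp\in\Pi_d}\prod_{I\in\pp}c_I\le\prod_{I\ne\emptyset}(1+c_I)\le\exp\Big(\sum_{I\ne\emptyset}c_I\Big).
\end{equation}
So the second factor is at most $e^{Cd}$ by Lemma~\ref{lem:budget}. In the first factor we use $\prod_{I\in\pp}v(|I|)\le(24e)^{4d}\prod_{I\in\pp}w_\kappa(|I|)$.
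\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sum}}

It remains to show \eqref{eq:sum}. Let $q=\max\{2,\lceil p\rceil\}$ and $\psi(y)=\E\|A(y+G')\|$. The function $\psi$ is smooth and positive, and its derivatives grow at most polynomially. Below, its $L_q$ norms are taken with respect to the law of $G$. By \eqref{eq:jensen}, $\|S\|_p\le\|\psi\|_q$. We claim that for $I\ne\emptyset$,
\begin{equation}\label{eq:gradpsi}
\big\||\nabla_I\psi|\big\|_q\le2^{(|I|-1)/2}\gamma_q^{-1}\|\psi\|_q .
\end{equation}

Fix $j\in I$ and let $K=I\setminus\{j\}$. Write $y+G'_T$ for the point obtained by adding $G'$ to $y$ only in the arguments from $T$. Put
\[
\chi(y)=\E\|A(y+G'_{I^c})\|,\qquad\tilde\chi(y)=\E\chi(y+G'_{\{j\}}),\qquad N(y)=\sup_{|y^j|\le1}\chi(y),
\]
where the other arguments are fixed in the supremum. As a function of $y^j$, $\chi$ is a seminorm, so $|\nabla_{\{j\}}\tilde\chi|\le N$. Since $\psi(y)=\E\tilde\chi(y+G'_K)$, we get as in \eqref{eq:der}
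\[
\nabla_I\psi(y)=\E\,\nabla_{\{j\}}\tilde\chi(y+G'_K)\otimes\bigotimes_{k\in K}(G')^k .
\]
By Bessel's inequality $|\nabla_I\psi(y)|^2\le\E N(y+G'_K)^2$. The function $N$ is positively homogeneous in each $y^k$, $k\in K$, and $q\ge2$. Therefore
\[
\big\||\nabla_I\psi|\big\|_q\le\|N(G+G'_K)\|_q=2^{|K|/2}\|N(G)\|_q .
\]
Lemma~\ref{lem:lin}, applied in $G^j$, gives $\gamma_q\|N(G)\|_q\le\|\chi(G)\|_q$. Moreover $\chi\le\psi$ by Jensen's inequality. This proves \eqref{eq:gradpsi}.

Now apply Lemma~\ref{lem:ibp} with $L=0$, $\sigma_0=1$ and $W=\psi^{q-1}$. By \eqref{eq:chain}, H\"older's inequality and \eqref{eq:gradpsi},
\begin{align*}
\|\psi\|_q^q&\le\sum_{J\subset[d]}2^{d-|J|}\sum_{\pp\in\pp(J),\,|\pp|<q}(q-1)^{|\pp|}\tn{A}_\pp\,\E\,\psi^{q-1-|\pp|}\prod_{I\in\pp}|\nabla_I\psi|\\
&\le\|\psi\|_q^{q-1}\sum_{J\subset[d]}\sum_{\pp\in\pp(J)}2^{d-(|J|+|\pp|)/2}\Big(\frac{q-1}{\gamma_q}\Big)^{|\pp|}\tn{A}_\pp .
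\end{align*}
Since $|J|\ge|\pp|$ and $(q-1)/\gamma_q\le\sqrt{e(q-1)}\le2\sqrt p$, we obtain \eqref{eq:sum}.\qed

\subsection{Proof of the estimates (\ref{eq:main})}

We start with the lower bound. Let $B$ be a real matrix indexed by $i_I$, let $B(G)$ be the corresponding chaos in $(G^k)_{k\in I}$, and fix $j\in I$. Applying the last part of Lemma~\ref{lem:lin} successively to $G^k$, $k\in I\setminus\{j\}$, we get
\[
\|B(G)\|_p\ge\gamma_p\,\E|\nabla_{\{j\}}B(G)|\ge\gamma_p\gamma_1^{|I|-1}|B|\ge e^{-|I|/2}\sqrt p\,|B| .
\]
If $B$ takes values in a normed space, then composing it with functionals gives
\[
\|B(G)\|_p\ge e^{-|I|/2}\sqrt p\sup_{|x|\le1}\Big\|\sum_{i_I}b_{i_I}x_{i_I}\Big\| .
\]
We use this for each set $I\in\pp$ in turn, with values in the $L_p$ space of the remaining Gaussian vectors. At the end we replace the $L_p$ norm by the $L_1$ norm. The result is $\|S\|_p\ge e^{-d/2}p^{|\pp|/2}\tn{A}_\pp$.

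For the upper bound take $\kappa=1+\frac13\log d$ in Theorem~\ref{thm:l2}. It is enough to show that
\begin{equation}\label{eq:count}
\sum_{\pp\in\Pi_d}\prod_{I\in\pp}w_\kappa(|I|)\le\Big(\frac{Cd}\kappa\Big)^d .
\end{equation}
Choose $C_0\ge1$ such that $\log^4(e+a)\le C_0(1+a)$ for all $a\ge0$, and let $z=\kappa/(2eC_0d)\le1$. Then
\[
\binom dkz^kw_\kappa(k)\le e^{2\kappa}(2e)^{-k}\frac{(\kappa+k)^k}{k!}\le e^{3\kappa}2^{-k}=e^3d\,2^{-k}.
\]
By \eqref{eq:exp} with $c_I=z^{|I|}w_\kappa(|I|)$, the left-hand side of \eqref{eq:count} is at most $z^{-d}\exp(e^3d)$, as required.\qed

\subsection{Optimality of the constants}\label{sec:opt}

For $S=g^1_1\cdots g^d_1$ we have $M_p(A)=p^{d/2}$ and $\|S\|_p=\gamma_p^d$. Since $\gamma_p/\sqrt p\to e^{-1/2}$ as $p\to\infty$, the constant $e^{-d/2}$ cannot be increased.

In view of the lower bound, it suffices to prove \eqref{eq:opt} for large $d$. Let
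\[
k=\lceil\log d\rceil,\qquad m=\lfloor d/k\rfloor,\qquad d'=mk .
\]
We first construct a chaos of order $d'$. Let $\mathcal I$ be the family of $k$-element subsets of $[d']$, and let $\rr$ be the family of partitions of $[d']$ into such sets. Put $N=|\rr|=d'!/(m!\,k!^m)$. We index the coordinates of each $G^j$ by $\mathcal I\times[r]$ and set
\[
Z_I=\frac1{\sqrt r}\sum_{i=1}^r\prod_{j\in I}g^j_{(I,i)},\qquad Q(t)=\sum_{\pp\in\rr}\prod_{I\in\pp}t_I,\qquad S_r=Q\big((Z_I)_{I\in\mathcal I}\big).
\]
The matrix of $S_r$ is $A_r=\sum_{\pp\in\rr}z_\pp$. Here $z_\pp=\bigotimes_{I\in\pp}z_I$, and $z_I$ is the matrix of $Z_I$, so $|z_I|=1$.

Let $\qq\in\pp([d'])$ and $\pp\in\rr$. We always have $\tn{z_\pp}_\qq\le1$. Suppose that some $I\in\pp$ meets both a set $T\in\qq$ and its complement. Then $\tn{z_\pp}_\qq$ is at most the operator norm of $z_\pp$, viewed as a matrix with rows $i_T$ and columns $i_{T^c}$. This matrix is a tensor product of contractions, and the factor $z_I$ has norm $r^{-1/2}$. Hence $\tn{z_\pp}_\qq\le r^{-1/2}$. Such a set $I$ exists whenever $|\qq|\ge m$ and $\qq\ne\pp$. Therefore
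\begin{equation}\label{eq:exnorms}
\limsup_{r\to\infty}\tn{A_r}_\qq\le
\begin{cases}N&\text{if }|\qq|<m,\\1&\text{if }\qq\in\rr,\\0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:real}, it follows that $\limsup_rM_p(A_r)\le p^{m/2}$ for $p\ge N^2$.

The variables $Z_I$ are independent. By the central limit theorem and Fatou's lemma, $\liminf_r\|S_r\|_p\ge\|Q(\Gamma)\|_p$, where $\Gamma$ is a standard Gaussian vector in $\R^{\mathcal I}$. If $\Theta$ is uniform on the unit sphere of $\R^{\mathcal I}$, then
\[
\|Q(\Gamma)\|_p=\big\||\Gamma|\big\|_{mp}^m\,\|Q(\Theta)\|_p\ge(mp/e)^{m/2}\|Q(\Theta)\|_p .
\]
As $p\to\infty$, the last norm tends to the maximum of $|Q|$ on the sphere. Evaluating $Q$ at the point with equal coordinates and using $|\mathcal I|\le(d')^k/k!$, we see that this maximum is at least
\[
N|\mathcal I|^{-m/2}\ge\frac{d'!}{m!\,k!^{m/2}(d')^{d'/2}}\ge e^{-d'}m^{d'/2-m}.
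\]
Taking first $p$ and then $r$ large, we obtain
\[
\|S_r\|_p\ge\tfrac12e^{-d'-m/2}m^{(d'-m)/2}M_p(A_r).
\]
Now $m^m\le e^d$, $m^{d-d'}\le d^k\le C^d$ and $m\ge d/(C\log d)$. So the constant above is at least $(d/(C\log d))^{d/2}$.

To get a chaos of order $d$, multiply $S_r$ by $g^{d'+1}_1\cdots g^d_1$. This multiplies the $L_p$ norm by at least $(p/e)^{(d-d')/2}$ and $M_p$ by at most $p^{(d-d')/2}$. This proves \eqref{eq:opt} and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}\label{rem:ls}
Let $k$ divide $d$, and let first $r$ and then $p$ tend to infinity. By \eqref{eq:exnorms} and \eqref{eq:real}, the $\ell_s$ norm of $(p^{|\pp|/2}\tn{A_r}_\pp)_{\pp\in\Pi_d}$ is asymptotically at most $N^{1/s}p^{m/2}\le d^{d/s}p^{m/2}$. On the other hand, $\|S_r\|_p$ is asymptotically at least $(d/(C\log d))^{d/2}p^{m/2}$. So the exponent $2$ in Theorem~\ref{thm:l2} cannot be increased.
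\end{rem}

\subsection{Proof of Corollary \ref{cor:poly}}

Let $H_d(y)$ be the $d$th derivative at $h=0$ of the function $h\mapsto\exp(\langle h,y\rangle-|h|^2/2)$. The Hermite expansion of $f$ (see \cite{Ja}) reads
\[
f(X)-\E f(X)=\sum_{d\ge1}\frac1{d!}\langle A_d,H_d(X)\rangle .
\]
To estimate the $d$th term we may take $X=d^{-1/2}(G^1+\cdots+G^d)$. For $h_1,\ldots,h_d\in\R^n$ and $h=d^{-1/2}\sum_jh_j$ we have
\[
\E\Big(\prod_{j\le d}e^{\langle h_j,G^j\rangle-|h_j|^2/2}\,\Big|\,X\Big)=e^{\langle h,X\rangle-|h|^2/2}.
\]
Differentiating once in each $h_j$ at zero gives $\E(G^1\otimes\cdots\otimes G^d\mid X)=d^{-d/2}H_d(X)$. By Jensen's inequality, Theorem~\ref{thm:main} and $d!\ge(d/e)^d$,
\[
\frac1{d!}\|\langle A_d,H_d(X)\rangle\|_p\le\frac{d^{d/2}}{d!}\|A_d(G)\|_p\le\Big(\frac C{\log(ed)}\Big)^{d/2}M_p(A_d).
\]
The series $\sum_d(C/\log(ed))^{d/2}$ converges, so \eqref{eq:poly} follows.

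Let $\eta$ be the double minimum in \eqref{eq:tail}. If $\eta\le1$, there is nothing to prove. Otherwise $M_\eta(A_d)\le t$ for all $d$, and \eqref{eq:tail} follows from \eqref{eq:poly} with $p=\eta$ and Chebyshev's inequality. Finally, if $F=\R$ and $t<\tn{A_d}_\emptyset$ for some $d$, then $t<\tn{A_d}_{\{[d]\}}$ by \eqref{eq:real}, so $\eta<1$.\qed

\appendix
\section{}

The following standard facts were used above. Here $X$ is a standard Gaussian vector in a Euclidean space.

\begin{lem}\label{lem:gamma}
We have $\gamma_q\ge\sqrt{q/e}$ for $q\ge1$, and $\gamma_q/\sqrt q\to e^{-1/2}$ as $q\to\infty$.
\end{lem}

\begin{proof}
We have $\gamma_q^q=2^{q/2}\pi^{-1/2}\Gamma((q+1)/2)$, and Stirling's formula gives the limit. The bound $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ gives $\gamma_q^q\ge\sqrt{2/e}\,(1+1/q)^{q/2}(q/e)^{q/2}\ge(q/e)^{q/2}$.
\end{proof}

\begin{lem}\label{lem:lin}
Let $B$ be a linear map into a normed space $E$, let $a\in E$ and $q,\lambda\ge1$. Then
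\[
\gamma_q\sup_{|u|\le1}\|Bu\|\le\|BX\|_q\le\|a+BX\|_q,\qquad\|a+\lambda BX\|_q\le\lambda\|a+BX\|_q .
\]
If $E$ is Euclidean, then $\E|BX|\ge\gamma_1\|B\|_{\mathrm{HS}}$.
\end{lem}

\begin{proof}
For $|u|=1$ we have $\E(BX\mid\langle X,u\rangle)=\langle X,u\rangle Bu$, which gives the first inequality. The next two follow from the symmetry of $X$ and the identities
\[
BX=\tfrac12(a+BX)-\tfrac12(a-BX),\qquad a+\lambda BX=\tfrac{\lambda+1}2(a+BX)-\tfrac{\lambda-1}2(a-BX).
\]
In the Euclidean case $|BX|$ has the law of $|(\mu_i|g_i|)_i|$, where the $\mu_i$ are the singular values of $B$, and we apply Jensen's inequality.
\end{proof}

\begin{lem}[Gaussian Poincar\'e and concentration inequalities, see \cite{Led}]\label{lem:conc}
If $\varphi$ is $\Lambda$-Lipschitz, then $\Var\varphi(X)\le\Lambda^2$ and $\log\E e^{\varphi(X)}\le\E\varphi(X)+\Lambda^2/2$.
\end{lem}

\begin{thebibliography}{99}

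\bibitem{ALM} R.~Adamczak, R.~Lata{\l}a and R.~Meller, \emph{Moments of Gaussian chaoses in Banach spaces}, Electron. J. Probab. 26 (2021), no.~11, 1--36.

\bibitem{AW} R.~Adamczak and P.~Wolff, \emph{Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order}, Probab. Theory Related Fields 162 (2015), 531--586.

\bibitem{AA} I.~Aden-Ali, \emph{On the injective norm of sums of random tensors and the moments of Gaussian chaoses}, arXiv:2503.10580 (2025).

\bibitem{BMM} W.~Bednorz, R.~Martynek and R.~Meller, \emph{A Gaussian chain rule proof of the Banach space Hanson Wright bound}, arXiv:2609.23147 (2026).

\bibitem{Gu} F.~Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. 233 (2003), 1--12.

\bibitem{Ja} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{La} R.~Lata{\l}a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab. 34 (2006), 2315--2331.

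\bibitem{Led} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{Le} J.~Lehec, \emph{Moments of the Gaussian chaos}, S\'eminaire de Probabilit\'es XLIII, Lecture Notes in Math. 2006, Springer, 2011, 327--340.

\bibitem{Me} R.~Meller, \emph{Moment estimates for chaoses with regular moment growth}, arXiv:2610.05829 (2026).

\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{Z1} G.~Zhao, \emph{Algebraic transfer of Gaussian chaoses: moment geometry and spectral ideals}, arXiv:2607.16724v3 (2026).

\bibitem{Z2} G.~Zhao, \emph{Fixed splits for Banach-valued chaoses}, arXiv:2612.04243 (2026).

\end{thebibliography}

\end{document}
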